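\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\title{Projective modules over quantum toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expls}[Lem]{Examples}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ev{\operatorname{ev}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\La{\Lambda}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\noindent
{\sc Abstract}.
{\it We prove a quantum version of Anderson's conjecture. We determine
the quantum affine toric varieties over which all finitely generated
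projective modules are stably free. For generic parameters these modules
are then free from rank two on.}

\bigskip
\noindent
{\sc Titre} : {\bf Modules projectifs sur les vari\'et\'es toriques quantiques}

\bigskip
\noindent
{\sc R\'esum\'e}.
{\it Nous d\'eterminons les vari\'et\'es toriques affines quantiques sur
lesquelles tout module projectif de type fini est stablement libre. Pour des
param\`etres g\'en\'eriques, ces modules sont alors libres d\`es le rang deux.}

\bigskip
\noindent
{\sc Mots-cl\'es:}
module projectif, produit crois\'e, mono\"\i de seminormal, $K$-th\'eorie

\section*{Introduction}

This article deals with Serre's problem on projective modules for the
twisted monoid algebras $k_\sigma[M]$, known as quantum affine toric
varieties~\cite{RZ}. Here $k$ is a field, $M$ is a finitely generated
submonoid of a lattice, and $\sigma$ is a 2-cocycle.

The Quillen--Suslin theorem has been extended in two relevant directions.
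Gubeladze~\cite{Gu}, settling a conjecture of Anderson~\cite{An}, proved that
the projective modules over the commutative algebra $k[M]$ are free exactly
when $M$ is seminormal (see also \cite{Sw},~\cite{BG}).
Artamonov~\cite{Ar1} proved that projective modules of rank at least two
are free over quantum polynomial algebras with parameters in general
position; this is the case $M=\NN^a\times\ZZ^b$. Rank one has to be excluded,
since there are stably free right ideals that are not free
(see \cite{St2},~\cite{Ar2}).

We treat the case when the variety is both singular and noncommutative.
As far as we know, even the group $K_0(k_\sigma[M])$ had not been determined
for normal~$M$. Gubeladze's method depends on localization and patching over
the center, whereas the center of $k_\sigma[M]$ may be reduced to~$k$.
Nor is the answer invariant under twisting: we shall see that it depends
on~$\sigma$.

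Section~1 introduces the {\em gaps} of a monoid, which measure the failure of
seminormality, and splits $K_0$ into one summand for each face of the cone
spanned by~$M$.

Section~2 contains the main argument. We realize each summand inside the
$K$-theory of graded modules over a skew polynomial ring, where it can be
controlled by contracting the grading to degree zero. For any crossed product
$\La[M]$ of a regular ring with a seminormal monoid $M$ with group of
units~$U$, we obtain
$$K_0(\La[M])\cong K_0(\La[U])\quad\text{and}\quad K_i(\La[M])=0
\text{ for } i<0.$$
Gubeladze's theorem is not used.

In Section~3 we show that all projective $k_\sigma[M]$-modules are stably
free if and only if $M$ has no {\em central} gap. This holds for all $k$, $M$
and~$\sigma$. In characteristic zero,
$$K_0(k_\sigma[M])\cong\ZZ\oplus\bigoplus_{\text{central gaps}}k .$$

In Section~4 we prove, for $k$ infinite, that a stably free module is free
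once its rank exceeds the Krull dimension $d$ of the ambient quantum torus.
Generically $d=1$, so that Artamonov's theorem over a field extends to all
seminormal monoids, and to many others. For special parameters our results
leave open whether the stably free modules of ranks $2,\dots,d$ are free.
\medskip

Modules are right modules, and projective modules are finitely generated.
A ring is {\em regular} if it is right noetherian and its finitely generated
modules have finite projective dimension. It need not be commutative.

\section{Twisted monoid rings}

Let $G$ be a free abelian group of finite rank and $M\subset G$ a finitely
generated submonoid that generates~$G$. Let $U$ be the group of units of~$M$.
Recall that $M$ is {\em seminormal} if $m\in G$ and $2m,3m\in M$
imply $m\in M$.

A {\em crossed product} of a ring $R$ with $G$ is a graded ring
$\La=\oplus_{g\in G}\La_g$ with $\La_0=R$ such that each $\La_g$ contains a
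unit. For a subset $N\subset G$ we put $\La[N]=\oplus_{g\in N}\La_g$.
The main example is the {\em quantum torus} $\La=k_\sigma[G]$ attached to a
normalized 2-cocycle $\sigma:G\times G\to k^\times$. It has a basis of
monomials $x^g$ with $x^gx^{g'}=\sigma(g,g')x^{g+g'}$. In this case we write
$k_\sigma[N]$ for~$\La[N]$.

If $\alpha$ is an automorphism of a regular ring $R$, then $R[t;\alpha]$ and
$R'=R[t^{\pm1};\alpha]$ are regular, and there is an exact sequence
$$K_1(R)\to K_1(R')\to K_0(R)\xrightarrow{1-\alpha}K_0(R)\to K_0(R')\to0$$
in which $[t]$ is sent to $\pm[R]$ (see \cite{FH},~\cite{Gr}).
Hence for regular $R$ and any subgroup $L\subset G$, the ring $\La[L]$ is
regular. Moreover $K_0(k_\sigma[L])=\ZZ$, and $K_1(k_\sigma[L])$ is generated
by homogeneous units.

Let $C\subset G\otimes\mathbb{R}$ be the cone spanned by~$M$. For a face $F$
of $C$ we denote by $F^\circ$ its relative interior and by $G_F$ the group
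generated by $M\cap F$. The smallest face meets $M$ in~$U$.

\begin{Def}
A {\em gap} of $M$ is an element $m\in G_F\cap F^\circ$, for some face~$F$,
such that $m\notin M$. When $\La=k_\sigma[G]$, the gap $m$ is {\em central} if
$x^m$ lies in the center of $k_\sigma[G_F]$.
\end{Def}

Suppose that $M$ is not a group. The linear forms $G\to\ZZ$ that are
nonnegative on $M$ form a finitely generated monoid. Choose nonzero generators
$\varphi_1,\dots,\varphi_r$ and put
$$N_n=\{g\in G\mid \varphi_i(g)\ge n\text{ for all }i\}.$$
Then $N_0=G\cap C$, $N_1=G\cap C^\circ$ and $N_n+N_{n'}\subset N_{n+n'}$.
Since $N_0$ is a finite union of translates of~$M$, there is $g_0\in M$ with
$g_0+N_0\subset M$ (see \cite[Chapter~2]{BG}). Therefore
\begin{equation}\label{conductor}
N_c\subset M\quad\text{for all large }c.
\end{equation}
Applying this to the monoids $M\cap F$, we see that every gap has a largest
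multiple outside~$M$. It follows that $M$ is seminormal if and only if it has
no gaps.

We shall use the following standard facts (see \cite{Ba},~\cite[Chapters
I--III]{We}).
\begin{enumerate}
\item[(K1)] On rings without unit, $K_0$ is half exact and split exact, and it
vanishes on nilpotent rings. For an ideal $I$ of a unital ring $A$ there is a
natural exact sequence
$$K_1(A)\to K_1(A/I)\xrightarrow{\partial}K_0(I)\to K_0(A).$$
\item[(K2)] By Milnor patching, every element of $K_0(I)$ is the class of a
triple $(P,\alpha,Q)$, where $P,Q$ are projective $A$-modules and
$\alpha:P/PI\to Q/QI$ is an isomorphism. The class is zero if and only if
$\alpha\oplus1$ lifts to an isomorphism $P\oplus A^l\to Q\oplus A^l$ for
some~$l$.
\item[(K3)] If $1+uv$ is invertible, then so is $1+vu$, and the two have the
same class in~$K_1$.
\end{enumerate}

As in \cite{Gu} and~\cite{Sw}, we first pass to the interiors of the faces.
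Put $B_F=\La[M\cap F^\circ]$. This is a ring, in general without unit. It
equals $\La[U]$ when $F$ is the smallest face. List the faces as
$F_1,\dots,F_s$ by weakly decreasing dimension, and put
\begin{equation}\label{chain}
\mathfrak b_j=B_{F_1}\oplus\dots\oplus B_{F_j}\qquad(0\le j\le s).
\end{equation}
If $m\in F^\circ$ and $m'\in M$, then $m+m'$ lies in $F^\circ$ when $m'\in F$,
and in the interior of a strictly larger face otherwise. Thus the
$\mathfrak b_j$ are ideals of $\La[M]=\mathfrak b_s$.

\begin{Prop}\label{faces}
The inclusions induce an isomorphism
$$\bigoplus_F K_0(B_F)\cong K_0(\La[M]).$$
\end{Prop}

\begin{proof}
The subring $B_{F_j}$ maps isomorphically onto
$\mathfrak b_j/\mathfrak b_{j-1}$, and $K_0$ is split exact.
\end{proof}

The next lemma will allow us to compute in a larger ring.

\begin{Lem}\label{corner}
Let $e$ be an idempotent of a ring~$E$, let $I$ be an ideal of $eEe$, and put
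$I'=EIE$. Then $K_0(I)\to K_0(I')$ is injective.
\end{Lem}

\begin{proof}
The functor $-\otimes_{eEe}eE$ identifies projective $eEe$-modules with direct
summands of the modules $(eE)^n$. Since $eI'e=I$, a morphism between such
modules vanishes modulo $I$ if and only if it vanishes modulo~$I'$.

Assume that $(P,\alpha,Q)$ becomes zero in $K_0(I')$. By (K2) there is an
isomorphism $f=(f_{ij}):P\oplus E^l\to Q\oplus E^l$ congruent to
$\alpha\oplus1$ modulo~$I'$. Since $I'=(Ee)(IE)$, we can write $f_{22}=1+uv$
with $v:E^l\to(eE)^n$ and $u:(eE)^n\to E^l$, where $v\equiv0$ modulo~$I'$.
One row operation and one column operation transform $f\oplus1_{(eE)^n}$ into
$$\begin{pmatrix}f_{11}&f_{12}&0\\ f_{21}&1&u\\ 0&-v&1\end{pmatrix}.$$
Clearing the middle row and column, we find that
$$\begin{pmatrix}f_{11}-f_{12}f_{21}&-f_{12}u\\ vf_{21}&1+vu\end{pmatrix}:
P\oplus(eE)^n\to Q\oplus(eE)^n$$
is an isomorphism. It is defined over $eEe$ and lifts $\alpha\oplus1$. Hence
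$(P,\alpha,Q)$ is zero in~$K_0(I)$.
\end{proof}

\section{The interior ideal}

In this section $R$ is regular and $M$ is not a group. Put $A=\La[N_0]$ and
$I_n=\La[N_n]$, and fix an integer $c\ge1$. The ideal $I_1/I_c$ of $A/I_c$ is
nilpotent, so that every $a\in I_1$ defines an element
$\partial(1+a)\in K_0(I_c)$. We want to show that there are no other elements.

We use a twisted form of Cox's homogeneous coordinate ring~\cite{Co}.
Let $L$ be the kernel of $\varphi=(\varphi_1,\dots,\varphi_r):G\to\ZZ^r$.
The $\varphi_i$ generate the group $\Hom(G/L,\ZZ)$, so $G/L\to\ZZ^r$ is split
injective. Choose a homomorphism $\pi:\ZZ^r\to G$ with
$\pi\varphi(g)\in g+L$ for all~$g$. Let $t_1,\dots,t_r$ be central
indeterminates, and define
$$S=\bigoplus_{\delta\in\NN^r}\La[\pi(\delta)+L]\,t^\delta
\ \subset\ \La[t_1^{\pm1},\dots,t_r^{\pm1}].$$
Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of~$\ZZ^r$. Choose
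units $u_i\in\La_{\pi(\epsilon_i)}$, and put $z_i=u_it_i$ and
$z^\delta=z_1^{\delta_1}\cdots z_r^{\delta_r}$. The summand of $S$ of
{\em multidegree} $\delta$ is $\La[L]z^\delta$, and it is stable under
conjugation by the~$z_i$. Thus $S$ is an iterated skew polynomial ring over
$\La[L]$. In particular it is regular.

We grade $S$ by the group $H=\ZZ^r/\varphi(G)$, using the class of the
multidegree. We identify $A$ with the component $S_0$ by sending
$a\in\La_g$ to $at^{\varphi(g)}$. Let $S_+$ be the sum of the summands of
nonzero multidegree. We write $K_0^H$ for the Grothendieck group of $H$-graded
projective modules.

The first step is Grothendieck's homotopy invariance argument
\cite[Chapter~XII, \S3]{Ba}, carried out in the presence of the $H$-grading.

\begin{Lem}\label{homotopy}
The map $K_0^H(S)\to K_0^H(S/S_+)$ is bijective.
\end{Lem}

\begin{proof}
Since $S=\La[L]\oplus S_+$, it suffices to show that $K_0^H(S)$ is generated
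by modules extended from~$\La[L]$. Grade the regular ring $S[t]$ by
$H\times\NN$, the second component being the total degree in
$t_1,\dots,t_r,t$.

Let $P$ be an $H$-graded projective $S$-module. Homogenizing a presentation
matrix, we get a finitely generated bigraded $S[t]$-module $\widetilde P$ with
$\widetilde P/\widetilde P(t-1)\cong P$. It has a finite resolution by bigraded
projective modules, and these are extended from $\La[L]$ by the graded
Nakayama lemma. As $t-1$ acts injectively on every bigraded module, the
resolution stays exact modulo $t-1$.
\end{proof}

For a finite subset $X\subset H$ containing~$0$, let $E_X$ be the ring of
$X\times X$ matrices whose $(h,h')$ entry lies in~$S_{h-h'}$. Denote the matrix
units by $e_{h,h'}$. We view $A$ as the corner of $E_X$ at $(0,0)$. Let $J_X$
be the ideal of matrices whose entries involve only multidegrees $\delta$ with
all $\delta_i\ge1$, and put $I_X=E_XI_cE_X\subset J_X$.

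\begin{Lem}\label{ideals}
\begin{enumerate}
\item The ideal $J_X/I_X$ is nilpotent.
\item Every element of $K_0(J_X)$ vanishes in $K_0(J_{X'})$ for some finite
set $X'\supset X$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The group $\varphi(G)$ contains a vector with positive coordinates. Hence
for $h\in X$ there are $\alpha(h),\beta(h)\in\NN^r$ with classes $h$ and~$-h$.
Let $y\in S_{h-h'}$ have multidegree $\delta$ with all $\delta_i\ge n$. If $n$
is large enough in terms of $X$ and~$c$, then
$y=z^{\alpha(h)}\,y'z^{\beta(h')}$ with $y'\in I_c$. Therefore
$ye_{h,h'}\in I_X$, which proves that $J_X^n\subset I_X$.

(2) Let $J^{(i)}\subset E_X$ be defined by the conditions
$\delta_1,\dots,\delta_i\ge1$. Then $J^{(i-1)}$ is the direct sum of the ideal
$J^{(i)}$ and of the subring where $\delta_i=0$. By split exactness,
$K_0(J_X)\to K_0(E_X)$ is injective for every~$X$. Its image vanishes upon
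reduction of the entries modulo~$S_+$.

Now $E_X$ is the endomorphism ring of the graded free $S$-module with
shifts~$X$, so the direct limit of the groups $K_0(E_X)$ is $K_0^H(S)$. By
Lemma~\ref{homotopy}, an element of $K_0(J_X)$ vanishes in some
$K_0(E_{X'})$, hence in $K_0(J_{X'})$.
\end{proof}

\begin{Prop}\label{main}
\begin{enumerate}
\item Every element of $K_0(I_c)$ has the form $\partial(1+a)$ with
$a\in I_1$.
\item For all $a\in I_1$ and all homogeneous units $u$ of~$\La$,
$$\partial(1+u^{-1}au)=\partial(1+a).$$
\end{enumerate}
\end{Prop}

\begin{proof}
We first move diagonal entries from one place to another. Let $\eta_i\in H$ be
the class of~$\epsilon_i$, and assume that $h$ and $h'=h-\eta_i$ lie in~$X$.
For $a\in I_1$ we have $z_i^{-1}a\in S$. Applying (K3) to $z_ie_{h,h'}$ and
$z_i^{-1}ae_{h',h}$, we obtain
\begin{equation}\label{move}
[1+ae_{h,h}]=[1+z_i^{-1}az_i\,e_{h',h'}]\quad\text{in }K_1(E_X/I_X).
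\end{equation}
Both sides are defined by Lemma~\ref{ideals}~(1). Note that conjugation by
$z_i$ is a bijection of~$I_1$, and that the $\eta_i$ generate~$H$.

(1) Let $\xi\in K_0(I_c)$, and let $\xi_X$ be its image in $K_0(I_X)$. By
Lemma~\ref{ideals}~(2) we can choose $X$ so that $\xi_X$ vanishes in
$K_0(J_X)$. Enlarging $X$, we may assume that each of its elements is joined to
$0$ inside $X$ by steps~$\pm\eta_i$.

By (K1), applied to the ring obtained by adjoining a unit to~$J_X$, we have
$\xi_X=\partial(w)$ for some $w\in1+M_l(J_X/I_X)$. Since $J_X/I_X$ is
nilpotent, Gaussian elimination shows that the class of $w$ in $K_1(E_X/I_X)$
is a product of classes $[1+ye_{h,h'}]$ with $ye_{h,h'}\in J_X$. Those with
$h\ne h'$ are trivial by~(K3). In the others $y\in I_1$, and they can be moved
to the place $(0,0)$ by~\eqref{move}. Hence $[w]=[1+ae_{0,0}]$ for some
$a\in I_1$. Thus $\xi$ and $\partial(1+a)$ have the same image in $K_0(I_X)$,
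and they are equal by Lemma~\ref{corner}.

(2) Let $g$ be the degree of $u$, and put $\delta=\varphi(g)$. Since
$\sum_i\delta_i\eta_i=0$, the word $z^\delta$ describes a closed path in $H$
based at~$0$. Take $X$ to contain this path. By \eqref{move} and
Lemma~\ref{corner}, conjugating $a$ by $z^\delta$ does not change
$\partial(1+a)$. Now $z^\delta=u't^\delta$, where $u'$ is a homogeneous unit
of degree $\pi(\delta)\in g+L$. So $u$ differs from $u'$ by a unit of
$\La[L]\subset A$, and conjugation by a unit of $A$ acts trivially on
$K_1(A/I_c)$.
\end{proof}

\begin{Thm}\label{seminormal}
Let $\La$ be a crossed product of a regular ring with~$G$, and assume that $M$
is seminormal. Then the map $K_0(\La[U])\to K_0(\La[M])$ is bijective, and
$K_i(\La[M])=0$ for all $i<0$.
\end{Thm}

\begin{proof}
Let $F$ be a face other than the smallest one, and apply
Proposition~\ref{main}~(1) to $M\cap F\subset G_F$ with $c=1$. It gives
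$K_0(I_1)=0$. As there are no gaps, $I_1=B_F$. The first claim follows from
Proposition~\ref{faces}.

For any ring $T$, the group $K_{-n}(T)$ is a natural direct summand of
$K_0(T[\ZZ^n])$ (see \cite[III.4]{We}). The first claim for the regular ring
$R[\ZZ^n]$ therefore gives $K_{-n}(\La[M])\cong K_{-n}(\La[U])$. The latter
group is zero for $n>0$ because $\La[U]$ is regular.
\end{proof}

\begin{Rem}
For monoid algebras over a commutative regular ring, Theorem~\ref{seminormal}
is due to Gubeladze (see \cite{Sw} and~\cite[Chapter~8]{BG}). Masuda,
Moser-Jauslin and Petrie~\cite{MMP} used his work to trivialize
torus-equivariant vector bundles on representations. The proof above goes in
the opposite direction, from graded modules to the ring of invariants.
\end{Rem}

\section{Central gaps}

From now on $\La=k_\sigma[G]$. Until Theorem~\ref{criterion} we keep the
notation of Section~2, and we choose $c$ as in~\eqref{conductor}. Put
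$B=B_C$, so that $I_c\subset B\subset I_1$. Let $Z$ be the set of central gaps
lying in~$C^\circ$.

Since $B/I_c$ is nilpotent, $K_0(I_c)\to K_0(B)$ is onto. The ring
$(k\oplus B)/I_c$ is local, so by (K1) the kernel of this map is
$\partial(1+B)$. Together with Proposition~\ref{main}~(1) this gives
\begin{equation}\label{presentation}
K_0(B)\cong K_1(A/I_c)\big/\bigl(\text{images of }K_1(A)\text{ and of }1+B\bigr).
\end{equation}
For $a\in I_1$ let $\theta(a)\in K_0(B)$ be the class of $1+a$.

\begin{Lem}\label{generators}
The group $K_0(B)$ is generated by the elements $\theta(\lambda x^m)$ with
$\lambda\in k$ and $m\in Z$.
\end{Lem}

\begin{proof}
The sets $\Phi_n=\theta(I_n)$ are subgroups, with $\Phi_1=K_0(B)$ and
$\Phi_c=0$. Since $I_n^2\subset I_{n+1}$, the surjection
$I_n\to\Phi_n/\Phi_{n+1}$ induced by $\theta$ is additive. So it is enough to
show that $\theta(\lambda x^m)\in\Phi_{n+1}$ whenever $m\in N_n\setminus Z$.

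If $m\in M$, then $\theta(\lambda x^m)=0$. Otherwise $m$ is a gap that is not
central, and there is a monomial $u$ with $u^{-1}x^mu=qx^m$ and $q\ne1$. By
Proposition~\ref{main}~(2), $\theta(q\mu x^m)=\theta(\mu x^m)$ for all
$\mu\in k$. Hence $\theta((q-1)\mu x^m)\in\Phi_{n+1}$, and we take
$\mu=\lambda/(q-1)$.
\end{proof}

These generators correspond to the classical Schanuel modules of a ring that
is not seminormal. We detect them with a logarithmic derivative, that is, with
a component of the Dennis trace.

\begin{Lem}\label{trace}
If $m\in Z$, then $\theta(x^m)\ne0$. If $k$ has characteristic zero, then
$K_0(B)\cong\oplus_{m\in Z}\,k$.
\end{Lem}

\begin{proof}
Let $m\in Z$ and $\nu=\varphi_1(m)\ge1$. Let $T$ be one of the rings $A$,
$A/I_c$, $\La$. Let $D$ be the derivation of $T$ given by
$Dx^g=\varphi_1(g)x^g$, and let $\tau:T\to k$ be the coefficient of~$x^m$. The
latter is defined on $A/I_c$ because $m\notin N_c$. Since $x^m$ is central in
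$\La$, the monomials $x^g$ and $x^{m-g}$ commute. Thus $\tau(yy')=\tau(y'y)$,
and
$$\ell_m(w)=\tau\bigl(\tr(w^{-1}Dw)\bigr)\qquad(w\in\GL(T))$$
defines a homomorphism on $K_1(T)$. These homomorphisms are compatible with
the maps $A\to\La$ and $A\to A/I_c$.

Assume first that $k$ has characteristic zero. Since $m\neq0$, the map
$\ell_m$ kills the homogeneous units. Hence it vanishes on $K_1(\La)$, and so
on~$K_1(A)$. It kills $1+B$ because $m\notin M$. By~\eqref{presentation} it is
defined on $K_0(B)$, and $\ell_m(1+x^m)=\nu\ne0$.

Let $V$ be the span of the central monomials $x^m$, $m\in Z$. The exponential,
computed in $A/I_c$, defines a homomorphism $V\to K_0(B)$. It is injective,
since $\ell_m(\exp v)$ is $\varphi_1(m)$ times the coefficient of $x^m$
in~$v$. To see that it is onto, write $1+\lambda x^m$ as a finite product of
elements $\exp(\lambda_jx^{jm})$. Each $jm$ lies in $Z$ or in~$M$, and in the
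second case the factor belongs to $1+B$. We conclude by
Lemma~\ref{generators}.

Assume now that $k$ has characteristic $p>0$. Let $k'$ be its perfect closure
and $W$ the ring of Witt vectors of~$k'$. The Teichm\"uller lift of $\sigma$
defines a $W$-free lift $T_W$ of $T\otimes_kk'$, and $x^m$ is still central in
$\La_W$. The formula for $\ell_m$ gives a homomorphism
$$K_1(T_W/p\nu T_W)\to W/p\nu W.$$
The map $K_1(T_W/p\nu T_W)\to K_1(T\otimes_kk')$ is onto, and its kernel is
generated by the units $1+py$ with $y\in T_W$. In $W$ we have
$j\,\tau(y^{j-1}Dy)=\tau(D(y^j))=\nu\,\tau(y^j)$. Therefore
$$\ell_m(1+py)=\sum_{j\ge1}(-1)^{j-1}\,\frac{p^j}{j}\,\nu\,\tau(y^j)=0
\quad\text{in }W/p\nu W,$$
because $p^j/j\in pW$. We thus obtain compatible homomorphisms
$K_1(T)\to W/p\nu W$. As before they induce a homomorphism on $K_0(B)$, and it
sends $\theta(x^m)$ to the nonzero class of~$\nu$.
\end{proof}

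\begin{Thm}\label{criterion}
Let $k$ be a field, $M$ a finitely generated submonoid of a lattice, and
$\sigma$ a 2-cocycle.
\begin{enumerate}
\item All projective $k_\sigma[M]$-modules are stably free if and only if $M$
has no central gap. In particular they are stably free if $M$ is seminormal.
\item If $k$ has characteristic zero, then $K_0(k_\sigma[M])$ is the direct sum
of $\ZZ$ and of one copy of $k$ for each central gap.
\end{enumerate}
\end{Thm}

\begin{proof}
In Proposition~\ref{faces} the smallest face contributes
$K_0(k_\sigma[U])=\ZZ$, generated by the free module of rank one. For every
other face~$F$, apply Lemmas \ref{generators} and~\ref{trace} to
$M\cap F\subset G_F$.
\end{proof}

\section{Free modules, and examples from the quantum plane}

In this section the field $k$ is infinite. Let $d$ be the Krull dimension of
$k_\sigma[G]$ in the sense of Gabriel and Rentschler. By a theorem of
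Brookes~\cite{Br}, conjectured in~\cite{MP}, it is the largest rank of a
subgroup $L\subset G$ such that $k_\sigma[L]$ is commutative. Each
$k_\sigma[G_F]$ has Krull dimension at most~$d$. We shall also use that the
two-sided ideals of a quantum torus are generated by central
elements~\cite[Section~1]{GL}.

We follow the pattern of Stafford's stable range theorem~\cite{St1}, which
lowers the Krull dimension one step at a time. The additional point is that the
coefficients must be chosen in the ring~$B_F$.

\begin{Lem}\label{step}
Let $F$ be a face and $T=k_\sigma[G_F]$. Let $Y$ be a cyclic $T$-module of
Krull dimension at most $e\ge0$, and let $y_0,\dots,y_l$ generate~$Y$. Then
there is $y\in y_0+\sum_{j\ge1}y_jB_F$ such that $Y/yT$ has Krull dimension
less than~$e$. (For $e=0$ this means that $Y=yT$.)
\end{Lem}

\begin{proof}
We work in the quotient of the category of finitely generated $T$-modules by
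those of Krull dimension less than~$e$. There $Y$ has finite length. For a
simple quotient $\Sigma$ of $Y$, let $\Delta=\End(\Sigma)$ and
$V=\Hom(T,\Sigma)$. Then $\Delta$ is a division algebra over $k$, and $V$ is a
$(\Delta,T)$-bimodule. The space $\Hom(Y,\Sigma)$ has finite dimension $n$
over~$\Delta$. Each $y\in Y$ defines a $\Delta$-linear map
$$\ev_y:\Hom(Y,\Sigma)\to V,\quad\rho\mapsto\rho(y).$$
We have to make these maps injective for all~$\Sigma$. Since $Y$ is cyclic, we
already know that
\begin{equation}\label{cyclic}
n\le\dim_\Delta V.
\end{equation}

If finitely many vectors $v_i$ of a $\Delta$-space are independent, then so are
the vectors $v_i+\lambda v_i'$ for all but finitely many $\lambda\in k$. There
are finitely many $\Sigma$ up to isomorphism. So we can choose $y$ in the
affine space $y_0+\sum_j y_jB_F$ to maximize the ranks of all the maps $\ev_y$
at once.

Suppose that $\rho(y)=0$ for some nonzero $\rho:Y\to\Sigma$. Then
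$v=\rho(y_j)\ne0$ for some $j\ge1$. Let $\rho_1(y),\dots,\rho_a(y)$ be a basis
of the image of~$\ev_y$; thus $a<n$. For every $b\in B_F$ the vector $vb$ lies
in this image. Indeed, otherwise the vectors $\rho_i(y+\lambda y_jb)$ and
$\rho(y+\lambda y_jb)=\lambda vb$ would be independent for almost
all~$\lambda$, against the choice of~$y$.

Hence the $\Delta$-span $V'$ of $vB_F$ has dimension $n'<n$. The monomials of
$B_F$ act injectively on~$V$, so $V'\ne0$ and they act bijectively on~$V'$.
Together with their inverses they generate~$T$. Thus $V'$ is a sub-bimodule
of~$V$.

Let $\mathfrak p\subset T$ be the annihilator of~$V'$. A central element of $T$
acts on $V$ through an element of~$\Delta$, so it kills $V$ if it kills~$V'$.
As $\mathfrak p$ is generated by central elements, $V\mathfrak p=0$, that is,
$V=\Hom(T/\mathfrak p,\Sigma)$. On the other hand, a basis of $V'$ defines a
morphism $T\to\Sigma^{n'}$ with kernel~$\mathfrak p$. It follows that
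$\dim_\Delta V\le n'<n$, which contradicts~\eqref{cyclic}.
\end{proof}

\begin{Thm}\label{free}
Every stably free $k_\sigma[M]$-module of rank greater than $d$ is free. If
$M$ has no central gap, then every projective $k_\sigma[M]$-module of rank
greater than $d$ is free.
\end{Thm}

\begin{proof}
The second claim follows from the first and Theorem~\ref{criterion}. Write
$\Gamma=k_\sigma[M]$. Let $a_0,\dots,a_n$ generate $\Gamma$ as a right ideal,
with $n\ge d+1$. It suffices to show that elementary operations
$a_i\mapsto a_i+a_lb$ transform this row into one for which the right ideal
$\mathfrak a=a_0\Gamma+\dots+a_d\Gamma$ equals~$\Gamma$. Indeed, the row can
then be brought to the form $(0,\dots,0,1)$. Hence
$P\oplus\Gamma\cong\Gamma^{n+1}$ implies $P\cong\Gamma^n$, and the claim
follows by induction.

Using the ideals~\eqref{chain}, we arrange that
$\mathfrak a+\mathfrak b_j=\Gamma$ by descending induction on~$j$. There is
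nothing to do for $j=s$. Assume that it holds for some $j\ge1$, and put
$F=F_j$ and $T=k_\sigma[G_F]$. Let $f:\Gamma\to T$ be the homomorphism that
fixes the monomials with exponent in $F$ and kills the others.

For $i=0,\dots,d$ in turn, apply Lemma~\ref{step} with $e=d-i$ to the module
$T/\sum_{l<i}f(a_l)T$ and its generators $f(a_i),\dots,f(a_n)$. This changes
$a_i$ by an element of $\sum_{l>i}a_lB_F$, so the row is unchanged modulo
$\mathfrak b_j$. At the end $f(\mathfrak a)T=T$. Clearing denominators, we find
$a\in\mathfrak a$ with $f(a)=x^g$ for some $g\in M\cap F$.

Now $(\ker f)B_F\subset\mathfrak b_{j-1}$, and therefore
$x^gB_F\subset\mathfrak a+\mathfrak b_{j-1}$. Moreover $x^gB_F$ contains a
power $B_F^N$. This follows from \eqref{conductor} applied to $M\cap F$, and is
obvious if $F$ is the smallest face. Hence
$\mathfrak b_j^N\subset\mathfrak a+\mathfrak b_{j-1}$. By assumption
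$1-b\in\mathfrak a$ for some $b\in\mathfrak b_j$. Then $1-b^N\in\mathfrak a$,
so that $\mathfrak a+\mathfrak b_{j-1}=\Gamma$.
\end{proof}

We say that $\sigma$ is {\em generic} if no two monomials with linearly
independent exponents commute. This is the case when the commutation
parameters of a basis of $G$ are multiplicatively independent.

\begin{Cor}\label{generic}
Let $\sigma$ be generic. Then the following are equivalent:
\begin{enumerate}
\item Every projective $k_\sigma[M]$-module of rank at least two is free.
\item For every face $F$ of $C$ that is a half-line, $M\cap F\cong\NN$.
\end{enumerate}
In particular, {\rm(1)} holds whenever $M$ is seminormal.
\end{Cor}

\begin{proof}
We have $d\le1$, and a gap is central exactly when its face is a half-line.
Thus (2) says that there is no central gap. The result follows from Theorems
\ref{criterion} and~\ref{free}.
\end{proof}

\begin{Expls}
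Let $k_q[x,y]$ be the quantum plane, with $yx=qxy$.

(1) The $n$-th Veronese subalgebra of $k_q[x,y]$ corresponds to a normal
monoid. Its projective modules are stably free for all~$q$. If $q$ is not a
root of unity, those of rank at least two are free.

(2) Let $\Gamma_q$ be the subalgebra generated by $x^4$, $x^3y$, $xy^3$, $y^4$.
For $q=1$ this is the coordinate ring of the cone over Macaulay's quartic
curve. The only gap corresponds to $x^2y^2$, and it is central if and only if
$q^4=1$. In characteristic zero we get
$$K_0(\Gamma_q)\cong
\begin{cases}\ZZ\oplus k&\text{if }q^4=1,\\ \ZZ&\text{otherwise.}\end{cases}$$
If $q$ is not a root of unity, all projective $\Gamma_q$-modules of rank at
least two are free, although the monoid is not seminormal.
\end{Expls}

\begin{thebibliography}{MMP}

\bibitem[An]{An} D. F. Anderson, {\em Projective modules over subrings of
$k[X,Y]$ generated by monomials}, Pacific J. Math. 79 (1978), 5--17.

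\bibitem[Ar1]{Ar1} V. A. Artamonov, {\em Projective modules over quantum
polynomial algebras}, Russian Acad. Sci. Sb. Math. 82 (1995), 261--269.

\bibitem[Ar2]{Ar2} V. A. Artamonov, {\em Serre's quantum problem}, Russian
Math. Surveys 53 (1998), 657--730.

\bibitem[Ba]{Ba} H. Bass, {\em Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[Br]{Br} C. J. B. Brookes, {\em Crossed products and finitely
presented groups}, J. Group Theory 3 (2000), 433--444.

\bibitem[BG]{BG} W. Bruns, J. Gubeladze, {\em Polytopes, rings, and
$K$-theory}, Springer, 2009.

\bibitem[Co]{Co} D. A. Cox, {\em The homogeneous coordinate ring of a toric
variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem[FH]{FH} F. T. Farrell, W.-C. Hsiang, {\em A formula for
$K_1R_\alpha[T]$}, Proc. Sympos. Pure Math. 17 (1970), 192--218.

\bibitem[GL]{GL} K. R. Goodearl, E. S. Letzter, {\em Prime and primitive
spectra of multiparameter quantum affine spaces}, CMS Conf. Proc. 22 (1998),
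39--58.

\bibitem[Gr]{Gr} D. R. Grayson, {\em The $K$-theory of semilinear
endomorphisms}, J. Algebra 113 (1988), 358--372.

\bibitem[Gu]{Gu} J. Gubeladze, {\em Anderson's conjecture and the maximal
monoid class over which projective modules are free}, Math. USSR-Sb. 63
(1989), 165--180.

\bibitem[MMP]{MMP} M. Masuda, L. Moser-Jauslin, T. Petrie, {\em The
equivariant Serre problem for abelian groups}, Topology 35 (1996), 329--334.

\bibitem[MP]{MP} J. C. McConnell, J. J. Pettit, {\em Crossed products and
multiplicative analogues of Weyl algebras}, J. London Math. Soc. 38 (1988),
47--55.

\bibitem[RZ]{RZ} L. Rigal, P. Zadunaisky, {\em Twisted semigroup algebras},
arXiv:1406.2985.

\bibitem[St1]{St1} J. T. Stafford, {\em Stable structure of noncommutative
Noetherian rings}, J. Algebra 47 (1977), 244--267.

\bibitem[St2]{St2} J. T. Stafford, {\em Stably free, projective right ideals},
Compositio Math. 54 (1985), 63--78.

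\bibitem[Sw]{Sw} R. G. Swan, {\em Gubeladze's proof of Anderson's conjecture},
Contemp. Math. 124 (1992), 215--250.

\bibitem[We]{We} C. A. Weibel, {\em The $K$-book}, Grad. Stud. Math. 145,
Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
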